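\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{conjectureH}{Conjecture H}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\Min}{\mathfrak{m}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\proofsection}[1]{\vspace{0.3em}\noindent\underline{{#1}:}\ }

\begin{document}
\title{Existence and number of minimal solutions of the Hurwitz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

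\begin{abstract}
Hurwitz's problem asks for which pairs $(a,n)$ the equation $x_1^2+\cdots+x_n^2=ax_1\cdots x_n$ can be solved in positive integers. We find the threshold in $a$ for solubility when $n$ is typical. If $a\le\exp((\log X)^{1/2-\eps})$ then the equation is soluble for almost all $n\le X$, and if $a\ge\exp((\log X)^{1/2+\eps})$ then it is soluble for almost none. We also determine the maximal order of the number of mutation classes of solutions: for each fixed $a$ it is $n\exp(-(1+o(1))\log n\log\log\log n/\log\log n)$.
\end{abstract}
\maketitle

%----------------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------------
\subsection{The problem from the viewpoint of Diophantine equations}
Let $n\ge3$ and $a\ge1$ be integers. The \emph{Hurwitz equation} is
\begin{equation}\label{eq:hurwitz}
x_1^2+\cdots+x_n^2=a\,x_1\cdots x_n.
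\end{equation}
By a \emph{solution} we mean an unordered $n$-tuple of positive integers satisfying~\eqref{eq:hurwitz}. We call $a$ \emph{admissible} for $n$ if a solution exists, and write $A(n)$ for the number of admissible $a$.

The most familiar case is the Markov equation, $a=n=3$. In 1907 Hurwitz~\cite{Hur07} posed the problem of finding all admissible pairs and their solutions, and showed that $a\le n$ is necessary. The value $a=n$ is always admissible. Herzberg~\cite{Her74} gave an algorithm for listing the admissible pairs and determined those with $a\ge(n+15)/4$. Baragar~\cite{Bar94} extended this to $a\ge2\sqrt{n-1}$. For small $a$ the answer depends erratically on $n$, and for some $n$, such as $12$, $24$, and $32$, nothing except $a=n$ is admissible.

\begin{conjectureH}[see~\cite{OEIS}]
There are only finitely many $n$ with $A(n)=1$.
\end{conjectureH}

\noindent
The largest known example is $n=2688$. Non-divisibility conditions connected with this question were studied by Baoulina--Luca~\cite{BL08}.

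Our first theorem locates the point at which solubility stops being typical.

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa>0$ such that the following hold for large $X$, with absolute implied constants, where
$$E(X):=\exp\left(\kappa\frac{\sqrt{\log X}}{\log\log X}\right).$$
\begin{enumerate}
\item\label{item:main_small}
For all but $O(X/E(X))$ of the integers $n\le X$, every $a\le E(X)$ is admissible.
\item\label{item:main_large}
Any given $a$ is admissible for $O\big(a^{-1}X\exp(2\sqrt{\log X})\big)$ of the integers $n\le X$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:threshold}
Fix $\eps>0$, and let $a=a(X)$. As $X\to\infty$, the proportion of $n\le X$ for which $a$ is admissible tends to one if $\log a\le(\log X)^{1/2-\eps}$, and to zero if $\log a\ge(\log X)^{1/2+\eps}$.
\end{cor}

In particular, for almost every $n$ there are $n$ positive integers whose product equals the sum of their squares. We know of no earlier proof of density one for any single value of $a$. Theorem~\ref{thm:main} also shows that $A(n)=1$ for only $O(X/E(X))$ of the $n\le X$. It does not decide solubility for an individual $n$, and we do not prove Conjecture~H.

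%----------------------------------------------------------------
\subsection{The problem from the viewpoint of mutations}
Equation~\eqref{eq:hurwitz} is monic and quadratic in each variable. Exchanging the two roots turns one solution into another, and this operation is called a \emph{mutation}. Let $H(a,n)$ be the number of mutation classes of solutions, and set $H(n):=\sum_aH(a,n)$. Hurwitz proved that $H(a,n)$ is finite, and Baragar~\cite{Bar94} that it is unbounded as $(a,n)$ varies. We determine how large it can be. Write
$$L(n):=\exp\left(\frac{\log n\,\log\log\log n}{\log\log n}\right).$$

\begin{thm}\label{thm:maximal}
We have $H(n)\le nL(n)^{-1+o(1)}$ as $n\to\infty$. For each fixed $a$ there is an infinite sequence of $n$ along which $H(a,n)=nL(n)^{-1+o(1)}$.
\end{thm}

The function $L$ enters through the theorem of Canfield--Erd\H{o}s--Pomerance~\cite{CEP83} on integers with many factorisations. The closest earlier result that we know concerns the equation $x_1+\cdots+x_n=x_1\cdots x_n$. There S\'andor--Zakarczemny~\cite{SZ24} found the average number of solutions, and showed that this average is sometimes far exceeded. The same contrast appears here:

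\begin{thm}\label{thm:typical}
Fix $a$. As $n\to\infty$ in a set of density one, each of $A(n)$, $H(a,n)$, and $H(n)$ is equal to $\exp\big((\log n)^{1/2+o(1)}\big)$.
\end{thm}

\noindent
In Proposition~\ref{prop:two_fifths} we also show that $A(n)\ll n^{2/5+\eps}$ for every $n$.

%----------------------------------------------------------------
\subsection{The problem from the viewpoint of the circle method}
If all but three entries equal one and $a=1$, then~\eqref{eq:hurwitz} becomes $x^2+y^2+z^2-xyz=3-n$. Ghosh--Sarnak~\cite[Theorem~1.2]{GS22} proved that the left-hand side represents almost every integer that it represents locally. This makes $a=1$ admissible for a set of $n$ of lower density at least $7/12$. They also announce an extension to other cubic polynomials in three variables. Their method builds on Bourgain--Fuchs~\cite{BF11}: keep one variable small, regard the equation as a family of binary quadratic forms, and estimate a variance by Kloosterman's method. We use the same strategy.

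With a bounded number of entries different from one, such an argument cannot take $a$ beyond a power of $\log n$. To reach the threshold we use about $\sqrt{\log n}/\log\log n$ entries, and two new difficulties arise. First, many choices of the small entries give exactly the same binary equation. Proposition~\ref{prop:many_pairs} shows that enough distinct equations remain. Second, many distinct binary forms must share a constant term, and for these pairs the usual bound for Kloosterman sums saves nothing. Lemma~\ref{lem:coincidences} treats them by a lattice argument.

Throughout, $\tau$ is the divisor function and $e(\alpha):=e^{2\pi i\alpha}$. In estimates, $\eps$ denotes an arbitrarily small positive number on which implied constants may depend.

%----------------------------------------------------------------
\section{Minimal solutions}\label{sec:minimal}
%----------------------------------------------------------------
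We begin with Hurwitz's descent~\cite{Hur07}, including proofs in the form that we need. List the entries of a solution so that $x_1\ge\cdots\ge x_n$. The \emph{mutation at $i$} replaces $x_i$ by
$$x_i':=a\prod_{j\ne i}x_j-x_i=\frac1{x_i}\sum_{j\ne i}x_j^2,$$
which is again a positive integer.

\begin{definition}
A solution is \emph{minimal} (classically, \emph{fundamental}) if no mutation decreases the sum of its entries.
\end{definition}

\begin{lemma}\label{lem:minimal}
A solution is minimal if and only if $2x_1\le ax_2\cdots x_n$. Each mutation class contains exactly one minimal solution.
\end{lemma}

\begin{proof}
For $i\ge2$ we have $x_ix_i'>x_1^2$, and so $x_i'>x_i$. Thus only the mutation at $1$ can decrease the sum, and the first claim follows. Performing this mutation for as long as it decreases the sum assigns a minimal solution to every solution. If two distinct solutions differ by one mutation, then the first step of the process takes the one with the larger sum to the other. Hence the assignment is constant on mutation classes. It fixes each minimal solution, which gives uniqueness.
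\end{proof}

\begin{lemma}\label{lem:product_bound}
Every minimal solution satisfies $ax_1\cdots x_n\le22n$.
\end{lemma}

\begin{proof}
Set $c:=ax_3\cdots x_n$ and $\lambda:=x_1/x_2\in[1,c/2]$. Then
$$u:=x_3^2+\cdots+x_n^2=x_1x_2(c-\lambda-\lambda^{-1})=x_2^2(c\lambda-\lambda^2-1).$$
Since $u>0$ we have $c\ge3$. The two expressions for $u$ give
$$u\ge x_1x_2\left(\frac c2-\frac2c\right)\ge\frac5{18}\,cx_1x_2\qquad\text{and}\qquad u\ge(c-2)x_2^2.$$
It is therefore enough to show that $u\le6n$. At most $\lfloor\log_2c\rfloor$ of $x_3,\ldots,x_n$ exceed one. If $c\ge5$ then $\lfloor\log_2c\rfloor\le\frac23(c-2)$, so $u\le n+\frac23u$ and $u\le3n$. If $c\le4$ then $u\le n-2+15\le6n$.
\end{proof}

\begin{definition}
A \emph{factorisation} of $m\ge1$ is a multiset $\{d_1,\ldots,d_k\}$ of integers $d_i\ge2$ with product $m$. Its \emph{excess} is $\sigma:=\sum(d_i^2-1)$. The number of factorisations of $m$ is denoted by $f(m)$, with $f(1)=1$.
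\end{definition}

Notice that $0\le\sigma<m^2$. The entries of a solution that exceed one form a factorisation, and~\eqref{eq:hurwitz} reads
\begin{equation}\label{eq:dictionary}
n=am-\sigma.
\end{equation}
Conversely, a factorisation with at most $n$ parts that satisfies~\eqref{eq:dictionary} becomes a solution when padded with ones.

\begin{example}
The factorisations $\{6,4,3\}$ and $\{3,3,2,2\}$ have $(m,\sigma)=(72,58)$ and $(36,22)$. For $a=1$ both give minimal solutions with $n=14$. Hence $H(1,14)\ge2$.
\end{example}

%----------------------------------------------------------------
\section{Factorisations and their excesses}\label{sec:factorisations}
%----------------------------------------------------------------
\subsection{Upper bounds}
The following is a weak form of a theorem of Oppenheim~\cite{Opp27}, proved by Rankin's trick.

\begin{lemma}\label{lem:rankin}
For $Y\ge2$ we have $\sum_{m\le Y}f(m)/m\ll\exp(2\sqrt{\log Y})$.
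\end{lemma}

\begin{proof}
For $\eta>0$ the sum is at most $Y^\eta\prod_{d\ge2}(1-d^{-1-\eta})^{-1}\ll Y^\eta\exp(1/\eta)$. Take $\eta=(\log Y)^{-1/2}$.
\end{proof}

\begin{cor}\label{cor:mean}
Uniformly in $a$, we have $\sum_{n\le X}H(a,n)\ll a^{-1}X\exp(2\sqrt{\log X})$.
\end{cor}

\begin{proof}
For fixed $a$, a factorisation determines $n$ by~\eqref{eq:dictionary}. By Lemmas~\ref{lem:minimal} and~\ref{lem:product_bound} the sum is at most $\sum_{m\le22X/a}f(m)$. Now apply Lemma~\ref{lem:rankin}.
\end{proof}

\noindent
This proves Theorem~\ref{thm:main}\eqref{item:main_large}.

\begin{prop}\label{prop:two_fifths}
We have $A(n)\ll n^{2/5+\eps}$.
\end{prop}

\begin{proof}
It suffices to count the admissible $a>n^{2/5}$. Choose a minimal solution for each. If $x_1\le n^{1/5}$ then $\sigma\ll n^{2/5}\log n$, and $a$ divides $n+\sigma$. This allows $O(n^{2/5+\eps})$ values of $a$. If $x_1>n^{1/5}$ then $x_2\cdots x_n\le22n^{2/5}$, so by Lemma~\ref{lem:rankin} there are $O(n^{2/5+\eps})$ choices of $x_2,\ldots,x_n$. For each of them, $x_1$ is a divisor of $x_2^2+\cdots+x_n^2\le22n$, and $a$ is then determined.
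\end{proof}

\subsection{Distinct pairs of product and excess}
Two factorisations with the same product and excess are interchangeable in~\eqref{eq:dictionary}. To prove existence we must therefore count the pairs $(m,\sigma)$ without multiplicity. Let $\cM(M)$ be the set of pairs $(m,\sigma)$ such that $m\le M$ and $m$ has a factorisation of excess $\sigma$.

\begin{prop}\label{prop:many_pairs}
For large $M$,
$$\sum_{(m,\sigma)\in\cM(M)}\frac1m\ge\exp\left(\frac{\sqrt{\log M}}{5\log\log M}\right).$$
\end{prop}

\begin{proof}
Set $k:=\lfloor\sqrt{\log M}/(4\log\log M)\rfloor$, $U:=\exp(20k)$, and $Y:=\exp(5k\log^2k)$. For large $M$ we have $Y>U$. Let $\Omega(u)$ count the prime factors of $u$ with multiplicity. By Mertens' theorem,
$$\sum_{u\le U}\frac{\Omega(u)}u\le\Big(\sum_{p^j\le U}p^{-j}\Big)\sum_{u\le U}\frac1u\le2\log k\sum_{u\le U}\frac1u.$$
Hence the set $\mathcal{U}$ of $u\le U$ with $\Omega(u)\le4\log k$ satisfies $\sum_{u\in\mathcal{U}}1/u\ge\frac12\log U=10k$. The set $\mathcal{P}$ of primes in $(Y,Y^3]$ satisfies $\sum_{p\in\mathcal{P}}1/p=\log3+o(1)\ge1$.

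Choose $p_1,\ldots,p_k\in\mathcal{P}$ and $u_1,\ldots,u_k\in\mathcal{U}$ independently, each value having probability proportional to its reciprocal. Any particular prime has probability at most $1/Y$. Call the choice \emph{good} if the $p_i$ are distinct, and no tuple of positive integers $(u_i')\ne(u_i)$ satisfies both
$$\prod u_i'=\prod u_i\qquad\text{and}\qquad\sum p_i^2u_i'^2=\sum p_i^2u_i^2.$$
Given $(u_i)$, the first equation has at most $k^{4k\log k}$ solutions. For any one of these other than $(u_i)$, pick $i$ with $u_i'\ne u_i$. The second equation then determines $p_i$ from the other primes. So the choice fails to be good with probability at most $(k^2+k^{4k\log k})/Y\le1/2$.

A good choice gives the factorisation $\{p_1u_1,\ldots,p_ku_k\}$, whose product satisfies
$$m\le(Y^3U)^k\le\exp(16k^2\log^2k)\le M.$$
The $p_i$ are the prime factors of $m$ exceeding $U$. Once they have been ordered, goodness shows that $(m,\sigma)$ determines the $u_i$. Thus each pair arises from at most $k!$ good choices, and the required sum is at least $(10k)^k/(2\cdot k!)\ge\exp(k)$.
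\end{proof}

%----------------------------------------------------------------
\section{The maximal number of minimal solutions}\label{sec:maximal}
%----------------------------------------------------------------
In this section we prove Theorem~\ref{thm:maximal}. We need the following result.

\begin{thm}[Canfield--Erd\H{o}s--Pomerance~\cite{CEP83}]\label{thm:CEP}
We have $f(m)\le mL(m)^{-1+o(1)}$ as $m\to\infty$, with equality along an infinite sequence of $m$.
\end{thm}

\noindent
It follows that $f^*(Y):=\max_{m\le Y}f(m)\le YL(Y)^{-1+o(1)}$. We also use the classical bound
\begin{equation}\label{eq:divisor}
\max_{m\le Y}\tau(m)=\exp\big(O(\log Y/\log\log Y)\big)=L(Y)^{o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Fix a small $\eps>0$.

\proofsection{The lower bound}
Let $m$ be a large member of the sequence in Theorem~\ref{thm:CEP}, and write $L=L(m)$. The number of factorisations of $m$ with a part exceeding $L^\eps$ is at most
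$$\tau(m)f^*(mL^{-\eps})\le mL^{-1-\eps+o(1)}\le f(m)/2.$$
The remaining factorisations have excess at most $L^{2\eps}\log_2m$, so at least $mL^{-1-3\eps}$ of them share an excess $\sigma$. Put $n:=am-\sigma\sim am$. Padded with ones, these factorisations are distinct solutions. They are minimal because $2x_1^2\le2L^{2\eps}\le am$. Hence $H(a,n)\ge nL(n)^{-1-4\eps}$ for infinitely many $n$.

\proofsection{The upper bound}
Now write $L=L(n)$. We count the pairs consisting of $a$ and a minimal solution. Recall that $\Pi:=ax_1\cdots x_n=n+\sigma\le22n$. Call an entry \emph{large} if it exceeds $L^\eps$ and \emph{small} otherwise, and let $B$ be the product of the large entries. Once $\Pi$, $a$, and the large entries are known, there are at most $f^*(22n/B)$ choices for the small entries. There are three cases.

\proofsection{$x_1>L^2$}
Here $ax_2\cdots x_n\le22n/L^2$. By Lemma~\ref{lem:rankin} there are $O(nL^{-2}\exp(2\sqrt{\log n}))=O(n/L)$ choices of $a,x_2,\ldots,x_n$, and each leaves at most two values of $x_1$.

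\proofsection{$x_1\le L^2$ and $B\le n^\eps$}
The small entries contribute at most $L^{3\eps}$ to $\sigma$. This contribution and the large entries determine $\Pi$, and $a$ divides $\Pi$. By~\eqref{eq:divisor} and Lemma~\ref{lem:rankin} the count is at most
$$L^{3\eps+o(1)}\sum_{B\le n^\eps}f(B)f^*(22n/B)\le nL^{-1+4\eps+o(1)}\sum_{B\le n^\eps}\frac{f(B)}B\le nL^{-1+4\eps+o(1)}.$$

\proofsection{$x_1\le L^2$ and $B>n^\eps$}
Since $\sigma\le L^4\log_2(22n)$, there are $n^{o(1)}$ choices of $\Pi$. The number of large entries is at most $\log(22n)/(\eps\log L)=o(\log\log n)$. Each of them divides $\Pi$, as does $a$. By~\eqref{eq:divisor} there are $n^{o(1)}$ ways to choose them all. The count is thus at most $n^{o(1)}f^*(22n^{1-\eps})\le n^{1-\eps+o(1)}$.

\vspace{0.3em}
Letting $\eps\to0$ completes the proof.
\end{proof}

%----------------------------------------------------------------
\section{Values of the forms $cxy-x^2-y^2$}\label{sec:forms}
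%----------------------------------------------------------------
Let $X$ be large and set $C:=X^{1/24}$. For an integer $c$ with $10\le c\le C$ define
$$F_c(x,y):=cxy-x^2-y^2,\qquad D:=c^2-4,\qquad P:=\sqrt{X/c}.$$
For a second such integer $c'$ we write $D'$ and $P'$. We shall use the identities
\begin{equation}\label{eq:diagonal}
4F_c(x,y)=(c-2)(x+y)^2-(c+2)(x-y)^2=Dy^2-(cy-2x)^2.
\end{equation}
All estimates in this section are uniform in $c$ and $c'$.

\subsection{Equal values}
Let $N(c,c')$ be the number of integer solutions of $F_c(x,y)=F_{c'}(x',y')$ with $x,y\in[P/2,2P]$ and $x',y'\in[P'/2,2P']$.

\begin{lemma}\label{lem:coincidences}
We have $N(c,c)\ll X/c+X^{1+\eps}/c^2$. If $DD'$ is not a square then $N(c,c')\ll X^{1+\eps}/(cc')$.
\end{lemma}

\begin{proof}
We treat the two statements in turn.

\proofsection{$c=c'$}
By~\eqref{eq:diagonal} the equation is
$$(c-2)\big((x+y)^2-(x'+y')^2\big)=(c+2)\big((x-y)^2-(x'-y')^2\big).$$
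If both sides vanish then $\{x,y\}=\{x',y'\}$, which gives $O(P^2)$ solutions. Otherwise their common value is $O(X)$ and is a non-zero multiple of $\operatorname{lcm}(c-2,c+2)\ge D/4$. There are $O(X/c^2)$ such values. Factorising the differences of squares shows that each gives $O(X^\eps)$ solutions.

\proofsection{$DD'$ not a square}
Assume that $c\ge c'$, so that $P\le P'$. The form $\Psi(y,y'):=Dy^2-D'y'^2$ has no non-trivial rational zero. We claim that, for each $d\ge1$, the set $\{v\in\Z^2: d\mid\Psi(v)\}$ is a union of at most $\tau(d)$ subgroups of $\Z^2$. It is enough to consider $d=p^j$. If $\Psi$ is anisotropic over $\Q_p$ then it is a multiple of a norm form. In this case $|\Psi|_p^{1/2}$ satisfies the ultrametric inequality, and the set is a subgroup. Otherwise $\Psi=\ell_1\ell_2$ for linear forms $\ell_1,\ell_2$ over $\Z_p$, and the set is the union of the subgroups $\{p^i\mid\ell_1,\ p^{j-i}\mid\ell_2\}$ for $0\le i\le j$. This proves the claim.

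By~\eqref{eq:diagonal} our equation is $\Psi(y,y')=(cy-2x)^2-(c'y'-2x')^2$. Put
$$d:=(cy-2x)+(c'y'-2x').$$
Then $0<d\le4\sqrt{CX}$, $d\mid\Psi(y,y')$, and $0\le cy+c'y'-d\le8P'$. The triple $(d,y,y')$ determines $x$ and $x'$. Two points $(y,y')$ arising with the same $d$ differ by an element of
$$\mathcal{K}:=\{(y,y')\in\Z^2:|y|,|y'|\le2P',\ |cy+c'y'|\le8P'\},$$
and $\#\mathcal{K}\ll P'(1+P'/c)\ll X/(cc')$. If the two points lie in the same subgroup from the claim, then their difference $v$ satisfies $d\mid\Psi(v)$. Therefore
$$N(c,c')\le\sum_{d\le4\sqrt{CX}}\tau(d)\big(1+\#\{0\ne v\in\mathcal{K}: d\mid\Psi(v)\}\big)\ll X^\eps\big(\sqrt{CX}+\#\mathcal{K}\big).$$
In the last step we summed over $v$ first, using $0<|\Psi(v)|\ll C^2X$. Since $\sqrt{CX}\le X/(cc')$, the result follows.
\end{proof}

\subsection{Values with a non-zero difference}
Fix a smooth function $w:\R\to[0,1]$ that is supported in $[1/2,2]$ and equal to one on $[3/4,3/2]$. Set
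$$\theta_c(\alpha):=\sum_{x,y\in\Z}w(x/P)\,w(y/P)\,e\big(\alpha F_c(x,y)\big).$$
Let $1\le R\le C$. The \emph{major arcs} $\Maj\subset\R/\Z$ consist of the points $b/q+\beta$ with $q\le R$, $\gcd(b,q)=1$, and $|\beta|\le R/X$. Their complement is denoted by $\Min$. The next lemma is an application of Kloosterman's method~\cite{Klo26} in which we keep track of the coefficients. We use Weil's bound~\cite[Corollary~11.12]{IK04} in the form
\begin{equation}\label{eq:weil}
\Big|\sum_{b\in(\Z/q\Z)^\times}\psi(hb+l\bar b)\Big|\le\tau(q)\,q^{1/2}\gcd(h,q)^{1/2},
\end{equation}
where $\psi$ is a primitive additive character modulo $q$ and $\bar b$ is the inverse of $b$.

\begin{lemma}\label{lem:kloosterman}
Let $g:=\gcd(D,D')$, and let $h$ be an integer with $0<|h|\le X$. Then
$$\int_\Min\theta_c(\alpha)\overline{\theta_{c'}(\alpha)}\,e(-h\alpha)\,d\alpha\ll\frac{X^{1+\eps}}{cc'}\min\{1,g/R\}^{1/2}.$$
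\end{lemma}

\begin{proof}
Take the Farey dissection of order $Q:=\lfloor\sqrt X\rfloor$. The arc around $b/q$ extends a distance $1/(qq_\pm)$ on either side, where $q_\pm\in(Q,Q+q]$ and $q_\pm\equiv\mp\bar b\pmod q$. Hence, for a function $\phi$ on $\R/\Z$,
$$\int_0^1\phi(\alpha)\,d\alpha=\sum_{q\le Q}\int_{|\beta|\le1/(qQ)}\ \sum_{b\in\mathcal{B}(q,\beta)}\phi(b/q+\beta)\,d\beta,$$
where $\mathcal{B}(q,\beta)$ consists of the units $b$ modulo $q$ whose inverse lies in a certain interval. Put $\Theta:=q(1+X|\beta|)$, so that $\Theta\le3\sqrt X=3C^{12}$. Each major arc lies inside its Farey arc, and $\Theta>R$ on $\Min$.

\proofsection{Poisson summation}
We have $\theta_c(b/q+\beta)=q^{-2}\sum_{u\in\Z^2}G_c(b,u)I_c(u)$, where
\begin{align*}
G_c(b,u)&:=\sum_{v\in(\Z/q\Z)^2}e\big((bF_c(v)+u\cdot v)/q\big),\\
I_c(u)&:=P^2\int_{\R^2}w(v_1)w(v_2)\,e\big(\beta XF_c(v)/c-Pu\cdot v/q\big)\,dv.
\end{align*}
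The form $F_c/c$ has bounded coefficients, and its Hessian determinant $-D/c^2$ is bounded away from zero. The formula for the Fourier transform of a quadratic exponential gives the first bound below. Integration by parts gives the second, for any $j\ge1$ and $u\ne0$:
\begin{equation}\label{eq:integrals}
I_c(u)\ll\frac{P^2}{1+X|\beta|},\qquad\qquad I_c(u)\ll_jP^2\left(\frac{\Theta}{P|u|}\right)^j.
\end{equation}
Expand $\theta_{c'}$ in the same way, with frequencies $u'$. Recall that $P,P'\ge C^{23/2}$. By the second bound, with total error $O(1)$, we may discard the terms with $|u|>C$ or $|u'|>C$. When $\Theta\le C^{11}$ we may likewise discard all terms with $(u,u')\ne(0,0)$.

\proofsection{The sum over $b$}
Write $q=q_1q_2$, where $q_1$ is coprime to $2DD'$ and every prime factor of $q_2$ divides $2DD'$. We claim that
\begin{equation}\label{eq:b_sum}
q^{-4}\sum_{b\in\mathcal{B}(q,\beta)}G_c(b,u)\overline{G_{c'}(b,u')}\,e(-hb/q)\ll X^\eps\varpi(q),
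\end{equation}
where
$$\varpi(q):=\frac{\gcd(h,q_1)^{1/2}}{q_1^{3/2}}\cdot\frac{\gcd(g,q_2)^{1/2}}{q_2^{1/2}}.$$
Expand the condition on $\bar b$ in additive characters. At the cost of a factor $O(\log2q)$, it suffices to bound the sum over all units $b$ with an extra factor $e(l\bar b/q)$. By the Chinese remainder theorem this is a product of two sums of the same shape, formed with primitive additive characters modulo $q_1$ and $q_2$.

Let $\Gamma=\left(\begin{smallmatrix}-2&c\\c&-2\end{smallmatrix}\right)$ be the Hessian of $F_c$. Modulo $q_1$ we complete the square:
$$\sum_v\psi\big(bF_c(v)+u\cdot v\big)=\psi\big(-\bar bF_c(\Gamma^{-1}u)\big)\sum_v\psi\big(bF_c(v)\big).$$
By~\eqref{eq:diagonal} the last sum is a product of two quadratic Gauss sums. It has modulus $q_1$, and is independent of $b$ because the Jacobi symbol of $b$ occurs twice. The same holds for $c'$. By~\eqref{eq:weil} the sum modulo $q_1$ is therefore at most $\tau(q_1)q_1^{5/2}\gcd(h,q_1)^{1/2}$ in modulus.

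Modulo $q_2$, squaring gives
$$\Big|\sum_v\psi\big(bF_c(v)+u\cdot v\big)\Big|^2\le q_2^2\,\#\{v:\Gamma v\equiv0\}\le2q_2^2\gcd(D,q_2),$$
since the elementary divisors of $\Gamma$ divide $2$ and $D$. We also have $\gcd(D,q_2)\gcd(D',q_2)\le q_2\gcd(g,q_2)$. Summing trivially over $b$ bounds the sum modulo $q_2$ by $2q_2^{7/2}\gcd(g,q_2)^{1/2}$. This proves~\eqref{eq:b_sum}.

\proofsection{The sum over $q$}
Fix $(u,u')$ and $Y\ge1$. By~\eqref{eq:integrals} and~\eqref{eq:b_sum}, the range $\Theta>Y$ contributes
$$\ll X^\eps P^2P'^2\sum_{q\le Q}\varpi(q)\int_{\Theta>Y}\frac{d\beta}{(1+X|\beta|)^2}\ll\frac{X^{1+\eps}}{cc'}\sum_{q\le Q}\varpi(q)\min\{1,q/Y\}.$$
There are $O(X^\eps)$ possible values of $q_2$. Because $h\ne0$, we have $\sum_{q_1\le Q}\gcd(h,q_1)^{1/2}/q_1\ll X^\eps$. Bounding $\min\{1,q/Y\}$ first by $1$ and then by $(q/Y)^{1/2}$, we find that the sum over $q$ is $O(X^\eps\min\{1,g/Y\}^{1/2})$.

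For $(u,u')=(0,0)$ take $Y=R$, which gives the stated bound. For each of the remaining $O(C^4)$ pairs take $Y=C^{11}$. As $g\le C^2$, together they contribute $O(X^{1+\eps}C^{-1/2}/(cc'))$. This is acceptable since $R\le C$.
\end{proof}

%----------------------------------------------------------------
\section{Existence of minimal solutions}\label{sec:existence}
%----------------------------------------------------------------
\subsection{Local densities}
Twenty of the entries will range over full intervals, which removes all congruence obstructions. For $\ell,\nu\in\Z$ and $\gcd(b,q)=1$ define
\begin{gather*}
\Phi_\ell(v):=\ell v_1\cdots v_{20}-v_1^2-\cdots-v_{20}^2,\qquad
T_\ell(q,b):=q^{-20}\sum_{v\in(\Z/q\Z)^{20}}e\big(b\Phi_\ell(v)/q\big),\\
\Sing_\ell(\nu):=\sum_{q\ge1}\ \sum_{b\in(\Z/q\Z)^\times}T_\ell(q,b)\,e(-b\nu/q).
\end{gather*}

\begin{lemma}\label{lem:local}
We have $T_\ell(q,b)\ll q^{-3}$ and $1\ll\Sing_\ell(\nu)\ll1$, with absolute implied constants.
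\end{lemma}

\begin{proof}
For the first estimate it suffices, by the Chinese remainder theorem and the divisor bound, to prove that $T_\ell(p^j,b)\ll p^{-19j/6}$.

\proofsection{$j=1$}
We may assume that $p$ is odd. On $\FF_p^\times$ write $e(b\ell y/p)-1=\sum_\chi\gamma_\chi\chi(y)$, where $\chi$ runs over the multiplicative characters. Parseval's identity gives $\sum|\gamma_\chi|\le2\sqrt p$. Then
$$p^{20}T_\ell(p,b)=\Big(\sum_{v\in\FF_p}e(-bv^2/p)\Big)^{20}+\sum_\chi\gamma_\chi\Big(\sum_{v\in\FF_p^\times}\chi(v)e(-bv^2/p)\Big)^{20}.$$
The last inner sum vanishes if $\chi$ is odd, and is a sum of two Gauss sums if $\chi$ is even. Its modulus is thus at most $2\sqrt p$, and $T_\ell(p,b)\ll p^{-19/2}$.

\proofsection{$j\ge2$}
Put $i:=\lfloor j/2\rfloor\ge j/3$. Averaging over translations by $p^{j-i}\Z^{20}$ shows that $|T_\ell(p^j,b)|$ is at most the proportion of $v$ with $\nabla\Phi_\ell(v)\equiv0\pmod{p^i}$. For such $v$ and every $r$,
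$$2v_r^2\equiv\ell v_1\cdots v_{20}\equiv2v_1^2\pmod{p^i}.$$
Given $v_1$, this leaves $O(p^{i/2})$ residues for each of the other nineteen coordinates. The proportion is $O(p^{-19i/2})$, as required.

\proofsection{The singular series}
The series now converges absolutely and uniformly. It equals $\prod_p\Sing_p$, where
$$\Sing_p=\lim_{j\to\infty}p^{-19j}\,\#\{v\bmod p^j:\Phi_\ell(v)\equiv\nu\}=1+O(p^{-2}).$$
It remains to bound each $\Sing_p$ from below, uniformly in $\ell$ and $\nu$. By the four-square theorem, $\Phi_\ell(v)\equiv\nu\pmod{p^3}$ has a solution with $v_1=0$ and $v_2=1$. At this point $\partial\Phi_\ell/\partial v_2=-2$. By Hensel's lemma, any lift to $\Z_p$ of the nineteen coordinates other than $v_2$ extends to a solution over $\Z_p$. Hence $\Sing_p\ge p^{-57}$.
\end{proof}

\subsection{The variance}
Set $\delta:=3^{-19}/24$ and $\kappa:=\sqrt\delta/25$, and define $E(X)$ as in Theorem~\ref{thm:main}. We have not tried to optimise these constants.

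\begin{thm}\label{thm:dyadic}
Let $X$ be large and let $a\le E(X)^2$. Then $H(a,n)\ge E(X)^2$ for all but $O(X/E(X)^3)$ of the integers $n\in[X,2X]$. The implied constant is absolute.
\end{thm}

\begin{proof}
Put $M:=X^\delta$, $R:=M^{1/10}$, and $Z_j:=M^{3^j}$ for $1\le j\le18$. Let $t$ run over the tuples $(m,\sigma,z_1,\ldots,z_{18})$ with $(m,\sigma)\in\cM(M)$ and $z_j\in(Z_j,2Z_j]\cap\Z$. Define
$$c_t:=amz_1\cdots z_{18},\qquad s_t:=z_1^2+\cdots+z_{18}^2+\sigma-20,\qquad\mu:=\sum_t\frac1{c_t}.$$
Then $M^3\le c_t\le M^{3^{19}}=C$ and $0<s_t\le C^2$. By Proposition~\ref{prop:many_pairs},
\begin{equation}\label{eq:mu}
\mu\asymp\sum_{(m,\sigma)\in\cM(M)}\frac1{am}\ge\frac{E(X)^5}a\ge E(X)^3.
\end{equation}
Since $\sigma+z_1^2+\cdots+z_{j-1}^2<z_j$ for each $j$, successive extraction of integer square roots recovers $z_{18},\ldots,z_1$, and finally $\sigma$, from $s_t$. Set
$$S(\alpha):=\sum_t\theta_{c_t}(\alpha)\,e(-s_t\alpha),\qquad\rho(n):=\int_0^1S(\alpha)\,e(-n\alpha)\,d\alpha.$$

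\proofsection{Comparison with $H(a,n)$}
The number $\rho(n)$ counts, with weights in $[0,1]$, the triples $(t,x,y)$ such that $n=F_{c_t}(x,y)-s_t$ and $x,y\in[P/2,2P]$, where $P=\sqrt{X/c_t}$. Fix one factorisation for each $(m,\sigma)\in\cM(M)$, and adjoin to it $z_1,\ldots,z_{18},x,y$. The result satisfies~\eqref{eq:dictionary} and has $O(\log X)$ parts, so it gives a solution of~\eqref{eq:hurwitz}. Its two largest entries are $x$ and $y$. It is minimal by Lemma~\ref{lem:minimal}, since $2\max\{x,y\}\le4P\le c_t\min\{x,y\}$. Ordering the entries by size recovers $t$ and $\{x,y\}$. Hence
\begin{equation}\label{eq:comparison}
\rho(n)\le2H(a,n)\qquad\text{for }X\le n\le2X.
\end{equation}

\proofsection{The major arcs}
Define
$$J(\xi):=\int_0^\infty w(u)\,w(\xi/u)\,\frac{du}u,\qquad V(\gamma):=\iint w(u)w(v)\,e(\gamma uv)\,du\,dv=\int J(\xi)\,e(\gamma\xi)\,d\xi.$$
The function $J$ is smooth, compactly supported, and positive on $[1,2]$. In particular $V$ decays rapidly.

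Let $\alpha=b/q+\beta\in\Maj$. In each term of $S(\alpha)$ we have
$$e\big(\beta(F_{c_t}(x,y)-s_t)\big)=e(\beta c_txy)+O(R/M).$$
The sum of $w(x/P)w(y/P)e(\beta c_txy)$ over a residue class of $(x,y)$ modulo $q$ is $P^2q^{-2}(V(X\beta)+O(R^2/P))$. The sum of $1/z_j$ over a residue class is $q^{-1}(\log2+O(R/M))$. As $P^2=X/c_t$, we obtain
$$S(\alpha)=(\log2)^{18}XV(X\beta)\sum_{(m,\sigma)}\frac{T_{am}(q,b)}{am}\,e\left(\frac{b(20-\sigma)}q\right)+O\left(\frac{X\mu R}M\right).$$
The measure of $\Maj$ is $O(R^3/X)$. Integrate, and then extend the sum over $q$ and the integral over $\beta$ to infinity, using Lemma~\ref{lem:local} and the decay of $V$. This gives
$$\rho_\Maj(n):=\int_\Maj S(\alpha)e(-n\alpha)\,d\alpha=(\log2)^{18}J(n/X)\sum_{(m,\sigma)}\frac{\Sing_{am}(n+\sigma-20)}{am}+O(\mu/R).$$
The left-hand side is real, by symmetry. By Lemma~\ref{lem:local} there is an absolute constant $\kappa_1>0$ such that
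\begin{equation}\label{eq:major}
\rho_\Maj(n)\ge\kappa_1\mu\qquad\text{for }X\le n\le2X.
\end{equation}

\proofsection{The minor arcs}
Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{n\in\Z}|\rho(n)-\rho_\Maj(n)|^2=\int_\Min|S(\alpha)|^2d\alpha=\sum_{t,t'}\int_\Min\theta_c(\alpha)\overline{\theta_{c'}(\alpha)}\,e\big(-(s_t-s_{t'})\alpha\big)\,d\alpha,
\end{equation}
where $c=c_t$ and $c'=c_{t'}$. We divide the pairs $(t,t')$ into three kinds.

\proofsection{$t=t'$}
The integral is at most $N(c,c)$. Since $c\ge X^\delta$, Lemma~\ref{lem:coincidences} bounds this by $O(X/c)$. These pairs contribute $O(X\mu)$.

\proofsection{$t\ne t'$ and $s_t=s_{t'}$}
The tuples $t$ and $t'$ have the same $z_j$ and the same $\sigma$. Thus $c=Km$ and $c'=Km'$ for some integer $K$ and some $m\ne m'$, and
$$0<|m'^2D-m^2D'|=4|m^2-m'^2|\le4M^2.$$
Suppose that $DD'$ is a square. Then $m'^2D=du^2$ and $m^2D'=dv^2$ for positive integers $d$ and $u\ne v$. The displayed difference is then at least $d(u+v)>\sqrt D\ge M^3/2$, a contradiction.

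Lemma~\ref{lem:coincidences} therefore bounds the integral over the whole circle by $O(X^{1+\eps}/(cc'))$. The integral over $\Maj$ is trivially $O(R^3X/(cc'))$. For a given $t$, the sum of $1/c_{t'}$ over those $t'$ with the same $z_j$ is $O(\mu/M)$. These pairs contribute $O(X^{1+\eps}\mu^2R^3/M)$.

\proofsection{$s_t\ne s_{t'}$}
We apply Lemma~\ref{lem:kloosterman}. The pairs with $g\le R^{1/2}$ contribute $O(X^{1+\eps}\mu^2R^{-1/4})$. For the others, fix $t'$ and every coordinate of $t$ except $z_1$, so that $c=Kz_1$ with $K$ fixed. Some divisor $d>R^{1/2}$ of $D'$ must satisfy
$$K^2z_1^2\equiv4\pmod d.$$
This congruence has at most two solutions modulo an odd prime power, and $O(1)$ solutions modulo a power of two. It thus holds for a proportion $O(X^\eps(1/d+1/Z_1))$ of the $z_1\in(Z_1,2Z_1]$. Summing over the divisors $d$ shows that the sum of $1/(cc')$ over pairs with $g>R^{1/2}$ is $O(X^\eps\mu^2R^{-1/2})$. By Lemma~\ref{lem:kloosterman} they contribute $O(X^{1+\eps}\mu^2R^{-1/2})$.

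\proofsection{Conclusion}
Since $R$ is a fixed power of $X$, a small enough choice of $\eps$ shows that~\eqref{eq:parseval} is $O(X\mu+X\mu^2R^{-1/5})$. By~\eqref{eq:major} and~\eqref{eq:mu}, the number of $n\in[X,2X]$ with $\rho(n)<\kappa_1\mu/2$ is
$$O\big(X/\mu+XR^{-1/5}\big)=O\big(X/E(X)^3\big).$$
For every other $n$ in this interval, \eqref{eq:comparison} gives $H(a,n)\ge\kappa_1\mu/4\ge E(X)^2$.
\end{proof}

\begin{cor}\label{cor:all_small_a}
For all but $O(X/E(X))$ of the integers $n\le X$, we have $H(a,n)\ge E(X)$ for every $a\le E(X)$.
\end{cor}

\begin{proof}
Discard the $n\le X/E(X)$, and cover the rest by intervals $[Y,2Y]$ with $Y=X/2^j\ge X/(2E(X))$ and $j\ge1$. For large $X$ we have $E(Y)\ge E(X)/2$, and so $E(Y)^2\ge E(X)$. Apply Theorem~\ref{thm:dyadic} to each interval and each $a\le E(X)$. This removes a further $O(X/E(X)^2)$ integers.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:typical}]
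The two parts of Theorem~\ref{thm:main} follow from Corollaries~\ref{cor:all_small_a} and~\ref{cor:mean}. Summing Corollary~\ref{cor:mean} over $a\le22X$ gives
$$\sum_{n\le X}H(n)\ll X\log X\exp(2\sqrt{\log X}).$$
Hence, for fixed $a$, all but $o(X)$ of the $n\le X$ satisfy
$$E(X)\le\min\{A(n),H(a,n)\}\le\max\{A(n),H(a,n)\}\le H(n)\le\exp(3\sqrt{\log X}).$$
Theorem~\ref{thm:typical} follows.
\end{proof}

%----------------------------------------------------------------
\end{document}
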